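# Guarded Type Theory with Definable Clocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarded recursion with clocks expresses productivity by types and solves recursive type equations of mixed variance. Its known models are built by indexing types over time. We show that this indexing is unnecessary. Clocks, later modalities and guarded fixed points are definable in every topos, and the *force* principle for clock quantification is then equivalent to one axiom that does not mention time. This characterizes the toposes that model the logic of clocks, and those that model its type theory with clocks of finite duration.

The axiom holds in every realizability topos. In particular, the effective topos, without any extension, models guarded dependent type theory with clocks. It has force at all types, clock irrelevance for all discrete types, and universes that are not indexed by clocks. Cubical sets have the same structure, and simplicial sets also satisfy the axiom.

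## 1 Introduction

A recursive definition of a stream is *productive* if each entry can be computed in finite time. Nakano's *later* modality [21] makes productivity a matter of typing. An element of $\triangleright A$ is an element of $A$ that becomes available after one step. The basic operations are

$$\mathsf{next}:A\to\triangleright A,\qquad \circledast:\triangleright(A\to B)\to\triangleright A\to\triangleright B,\qquad \mathsf{fix}:(\triangleright A\to A)\to A .$$

Every well-typed use of $\mathsf{fix}$ on the guarded streams $\mathsf{Str}\cong 2\times\triangleright\mathsf{Str}$ is productive.

**Recursive types.** Applied to a universe, $\mathsf{fix}$ solves equations that have no solution in sets. The standard example describes the semantic types of a language with higher-order store [3]:

$$T\;\cong\;(\mathsf{Loc}\rightharpoonup_{\mathrm{fin}}\triangleright T)\to\mathcal P(\mathsf{Val}).\tag{1}$$

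**Clocks.** A function on guarded streams cannot read further than it has written. Atkey and McBride [1] lift this restriction by indexing the modality with a *clock* $\kappa$ and quantifying over clocks. Two principles govern the quantifier. *Force* says that $\forall\kappa.\triangleright^\kappa A\cong\forall\kappa.A$. *Clock irrelevance* says that $\forall\kappa.A\cong A$ when $A$ does not mention $\kappa$. Together they make $\forall\kappa.\mathsf{Str}^\kappa$ the ordinary coinductive type of streams.

### 1.1 Clocks and their models

The models of these principles that we know are made for the purpose. Typically one chooses a category of clock contexts and times, and forms presheaves on it. The values may be sets [6, 17, 20], cubical sets [14], or objects of another topos [24]. Computational models follow the same pattern: Sterling and Harper [26] construct Guarded Computational Type Theory inside such a presheaf topos. These constructions leave three questions unanswered.

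1. Are clocks and later modalities new primitives, or can ordinary type theory define them?
2. What does their existence say about clock-free mathematics? Which toposes are models?
3. Can the familiar universes of computable mathematics interpret them without first being enlarged?

### 1.2 Definable clocks

Our answers are as follows.

1. **Definability.** In any topos, a Löb operator on propositions extends to a later modality on all types, with unique guarded fixed points (Theorem 6). A clock can therefore be defined to be such an operator.

2. **The logic of clocks is one axiom.** A topos supports the logic of clocks if and only if it satisfies
$$\forall q:\Omega.\ \bigl(\forall p:\Omega.\ p\lor(p\to q)\bigr)\to q. \tag{P}$$
The clock-free consequences of that logic are exactly the consequences of (P) (Theorem 9, Corollary 10).

3. **So is the type theory.** Write $p\star A$ for the type $A$ collapsed to a point when $p$ holds. A topos supports the type theory, with some clock of finite duration, if and only if the canonical map
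$$\textstyle\prod_{p:\Omega}B(p)\longrightarrow\prod_{p:\Omega}\,p\star B(p)\quad\text{is bijective} \tag{E}$$
for every family $B$ (Theorem 11). Informally, a section defined away from $\top$ extends uniquely across $\top$.

4. **Realizability already contains guarded recursion.** Every non-trivial realizability topos has clocks with force at all types. It has a class of clock-irrelevant types closed under the type formers. Given inaccessible cardinals, it also has a cumulative hierarchy of universes closed under later modalities and clock quantifiers (Theorem 18).

Since the effective topos is left unchanged, guarded recursion there applies to the same types that satisfy Church's thesis and support synthetic domain theory [11, 12].

## 2 Programming with Clocks

Throughout, $\mathcal E$ is an elementary topos with a natural numbers object, and we argue in its internal language. A *type* is a family in an arbitrary context, so a statement about all types is a scheme asserted in every slice. We identify propositions with subsingletons.

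**Definition 1.** An *operator* is a map $j:\Omega\to\Omega$ that preserves $\top$ and $\land$. It is *Löb* if $(jp\to p)\to p$ for all $p$. A *clock logic* is an inhabited object $K$ with Löb operators $(j_\kappa)_{\kappa\in K}$ such that, for all $\varphi:K\to\Omega$,
$$(\forall\kappa.\ j_\kappa\varphi(\kappa))\to\forall\kappa.\ \varphi(\kappa).$$

Operators are monotone. They also satisfy $p\to jp$, because a true proposition equals $\top$. Definition 1 thus gives the logical axioms of [26], with two omissions. One is commutation with implication, which fails in the topos of that paper (Remark 24). The other is a law for existential quantifiers whose hypothesis refers to presheaves over time.

**Definition 2.** A *clock system* is an inhabited object $K$ together with, for $\kappa\in K$, a functor $\triangleright^\kappa$ on types, stable under substitution, and a natural map $\mathsf{next}:A\to\triangleright^\kappa A$. Writing $\forall\kappa$ for $\prod_{\kappa\in K}$, we require:

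1. $\triangleright^\kappa$ preserves finite limits, and $\triangleright^\kappa(\mathsf{next})=\mathsf{next}$.
2. For each $F:\triangleright^\kappa A\to A$, there is exactly one $a$ with $a=F(\mathsf{next}\,a)$. We call it $\mathsf{fix}\,F$.
3. For each family $A$ over $K$, $\mathsf{next}$ induces a bijection $\forall\kappa.A(\kappa)\to\forall\kappa.\triangleright^\kappa A(\kappa)$.

A type $A$ is *clock irrelevant* if the diagonal $A\to\forall\kappa.A$ is bijective.

Restricting a clock system to propositions gives a clock logic $(j_\kappa)$. A clock *expires* if $j_\kappa^n\bot$ for some $n\in\mathbb N$. Every clock expires in the models that measure time by natural numbers.

Clause 1 provides $\circledast$, and it provides the dependent modality of [5]. For a family $B$ over $A$ and $t\in\triangleright^\kappa A$, let $\triangleright^\kappa[x\leftarrow t].B(x)$ be the fibre over $t$ of the map $\triangleright^\kappa\sum_xB(x)\to\triangleright^\kappa A$.

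**Definition 3.** A *guarded universe* is a family $\mathsf{El}$ over an object $U$, with operations giving codes, up to specified isomorphisms, for $\mathbb N$, $\Omega$, $K$, dependent sums and products, subtypes and quotients. It also has maps $\hat\triangleright^\kappa:\triangleright^\kappa U\to U$ with
$$\mathsf{El}(\hat\triangleright^\kappa t)\cong\triangleright^\kappa[R\leftarrow t].\mathsf{El}\,R .$$

The object $U$ does not depend on any clock. It cannot be clock irrelevant in a non-trivial topos, because $j_\kappa\bot$ is not constant in $\kappa$: Löb gives $\neg\neg j_\kappa\bot$, whereas force refutes $\forall\kappa.j_\kappa\bot$. As in [14], we therefore treat irrelevance as a property of types.

**Forming recursive types.** Suppressing $\mathsf{El}$, put
$$\mathsf{Str}^\kappa=\mathsf{fix}(\lambda t.\ 2\times\hat\triangleright^\kappa t),\qquad \mathsf{Seq}=\forall\kappa.\mathsf{Str}^\kappa .$$
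Equation (1) is solved in the same way. We return to these types in Section 3.6.

**How force runs.** In the effective topos, a clock will be a finite list of bits that programs cannot read. Deleting a bit equal to $1$ does not change the clock. A realizer reveals only the length of a list, which serves as fuel for recursion.

For a single bit $i$, a proof of "later $p$" essentially either proves $i=1$ or derives $p$ from $i=1$. To force, append a new bit to the current clock. A program that works for both values of this bit must take the second alternative. Setting the bit to $1$ then restores the original clock and yields $p$.

## 3 Mathematical Construction

### 3.1 Later modalities from operators

Each proposition $q$ determines two operators,
$$c_q(p)=q\lor p,\qquad d_q(p)=q\lor(q\to p).$$
Note that $d_\top$ is the constant operator $\top$. Order operators pointwise, and let $\mathbf L\subseteq\Omega^\Omega$ be the object of all Löb operators.

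**Lemma 4.** The constant operator $\top$ is Löb. If $j$ is Löb, then so are $j\land d_q$ and every operator above $j$.

*Proof.* Only $j\land d_q$ needs an argument. Suppose $jp\land d_qp\to p$, and assume $jp$. Then $d_qp\to p$. Since $q$ implies $d_qp$, we get $q\to p$, hence $d_qp$, hence $p$. Thus $jp\to p$, and $p$ follows because $j$ is Löb. ∎

We extend operators to types by the plus construction of sheaf theory, applied to an operator that need not be idempotent. A *partial element* of $A$ is a subsingleton $u\subseteq A$. Write $u{\downarrow}$ if $u$ is inhabited, and $u\approx v$ if $u\cap v$ is inhabited. The relation $j(u\approx v)$ is symmetric and transitive. Define
$$A^j=\{u\mid j(u{\downarrow})\}\,/\,j(\approx),\qquad \eta a=[\{a\}].$$
Maps act by direct image. The construction is internal, so it is stable under substitution.

Call a type *$q$-trivial* if it is a singleton whenever $q$ holds.

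**Lemma 5.** Let $j$ be an operator.

1. $[u]=\eta a$ if and only if $j(a\in u)$. In particular, $\eta a=\eta b$ if and only if $j(a=b)$.
2. For a proposition $p$, we have $p^j\cong jp$.
3. The functor $(-)^j$ preserves finite limits, and $\eta^j=\eta$.
4. The fibre of $(\sum_aB(a))^j\to A^j$ over $[u]$ is $(\sum_{a\in u}B(a))^j$.
5. The type $q\star A:=A^{c_q}$ is $q$-trivial. Every map from $A$ to a $q$-trivial type extends uniquely along $\eta$.

*Proof.* Claims 1 and 2 unfold the definition. Claim 2 also shows that the terminal object is preserved.

For products, $([u],[v])\mapsto[u\times v]$ is inverse to the canonical map. Let $D\subseteq A$ be the equalizer of $f$ and $g$. The map $D^j\to A^j$ is injective. If $f^j[u]=g^j[u]$, then $j((u\cap D){\downarrow})$, so $[u]=[u\cap D]$ lies in its image.

Next, $u{\downarrow}$ implies $\{\eta a\mid a\in u\}\approx\{[u]\}$. Applying $j$ gives $\eta^j[u]=\eta[u]$.

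For 4, use preservation of the pullback along $u\subseteq A$. The type $u^j$ is a singleton and maps to $[u]$.

For 5, triviality is immediate. For each element of $q\star A$, either $q$ holds or the element has the form $\eta a$. Moreover, $\eta a=\eta b$ is equivalent to $q\lor a=b$. Hence $q\star A$ is the pushout of $q\leftarrow q\times A\to A$, which has the stated property. ∎

**Theorem 6 (Guarded fixed points).** If $j$ is Löb, then every $F:A^j\to A$ has exactly one $a$ with $a=F(\eta a)$.

*Proof.* Let $u$ be the set of solutions. For $a,b\in u$, the proposition $j(a=b)$ implies $\eta a=\eta b$, and therefore $a=b$. By Löb, $u$ is a subsingleton.

Assume $j(u{\downarrow})$. Then $[u]\in A^j$, and we may put $a=F[u]$. If $b\in u$, then $[u]=\eta b$, so $a=b$. Thus $u{\downarrow}$ implies $a\in u$, and our assumption gives $j(a\in u)$. This means $[u]=\eta a$, so $a=F(\eta a)$. We have shown $j(u{\downarrow})\to u{\downarrow}$, and Löb gives $u{\downarrow}$. ∎

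Any family of Löb operators therefore satisfies the first two clauses of Definition 2. It remains to obtain force.

### 3.2 Transferring force

**Definition 7.** A family of operators $(j_x)_{x\in X}$ *admits force* if, for every family $B$ over $X$, the map
$$\textstyle\eta:\prod_xB(x)\to\prod_xB(x)^{j_x}$$
is bijective.

For a family of propositions, this says that $\forall x.j_x\varphi(x)$ implies $\forall x.\varphi(x)$. Axiom (E) says that $(c_p)_{p\in\Omega}$ admits force. The next lemma drives all our results about force on types.

**Lemma 8 (Transfer).** Suppose $(e_i)_{i\in I}$ admits force, and let $1\in I$. Let $(j_x)_{x\in X}$ be operators, and let $h:X\times I\to X$ satisfy
$$h(x,1)=x,\qquad j_{h(x,i)}(p)\to e_i\,(i=1\to p)$$
for all $x,i,p$. Then $(j_x)$ admits force.

*Proof.* Fix a family $B$. For given $x$, write $x_i=h(x,i)$.

*Injectivity.* Suppose that sections $b,b'$ have the same image. Then $j_{x_i}(b(x_i)=b'(x_i))$ for every $i$. Since $x_1=x$, the hypothesis gives
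$$e_i\bigl(i=1\to b(x)=b'(x)\bigr).$$
Force for $(e_i)$, evaluated at $1$, gives $b(x)=b'(x)$.

*Surjectivity.* Let $s\in\prod_xB(x)^{j_x}$, and fix $x$. Let $C(i)$ be the type of functions from the proposition $i=1$ to $B(x)$. A partial element $u$ of $B(x_i)$ determines a partial element of $C(i)$,
$$u'=\{f\mid i=1\to f(*)\in u\}.$$
This is well typed because $x_i=x$ when $i=1$. If $i=1\to u\approx v$, then $u'\approx v'$. By the hypothesis, $[u]\mapsto[u']$ is therefore a well-defined map
$$\rho_i:B(x_i)^{j_{x_i}}\to C(i)^{e_i}.$$

Since $(e_i)$ admits force, there is a unique $f\in\prod_iC(i)$ with $\eta f_i=\rho_i(s(x_i))$ for all $i$. Put $b(x)=f_1(*)$. Uniqueness of $f$ makes $b$ a function of $x$.

Let $\varphi(i)$ be the proposition $i=1\to s(x)=\eta b(x)$. For any $i$, write $s(x_i)=[u]$. Lemma 5 gives $e_i(f_i\in u')$. If $f_i\in u'$ and $i=1$, then $b(x)\in u$, and so $s(x)=\eta b(x)$. Thus $f_i\in u'$ implies $\varphi(i)$, and we obtain $e_i\varphi(i)$ for every $i$. Force gives $\varphi(1)$, as required. ∎

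### 3.3 Which toposes have clocks

**Theorem 9 (Logic).** The topos $\mathcal E$ has a clock logic if and only if it satisfies (P). In that case, $\mathbf L$ with its tautological family of operators is a clock logic.

*Proof.* Given a clock logic, suppose $\forall p.d_pq$. For each $\kappa$, take $p=j_\kappa q$, obtaining
$$j_\kappa q\lor(j_\kappa q\to q).$$
Both alternatives imply $j_\kappa(j_\kappa q\to q)$: the first by monotonicity, and the second by $r\to j_\kappa r$. Force gives $j_\kappa q\to q$ for every $\kappa$. Since a clock exists, Löb gives $q$.

Conversely, assume (P). The object $\mathbf L$ contains $\top$. Suppose $k\varphi(k)$ for every $k\in\mathbf L$, and fix $j\in\mathbf L$. For any $p$, Lemma 4 lets us take $k=j\land d_p$, which yields
$$p\lor(p\to\varphi(k)).$$
If $p$ holds, then $k=j$. Hence $p\lor(p\to\varphi(j))$ for every $p$, and (P) gives $\varphi(j)$. ∎

**Corollary 10.** Extend intuitionistic higher-order arithmetic by a sort of clocks and the axioms of Definition 1. A clock-free sentence is provable in this extension if and only if it follows from (P).

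*Proof.* The preceding proof derives (P) from the clock axioms. It also interprets those axioms using (P), by letting clocks range over the definable set $\mathbf L$. This interpretation leaves clock-free sentences unchanged. ∎

**Theorem 11 (Types).** The following are equivalent.

1. $\mathcal E$ satisfies (E).
2. The object $\mathbf L$, with $\triangleright^jA=A^j$, is a clock system.
3. $\mathcal E$ has a clock system in which some clock expires.

*Proof.* $(1\Rightarrow2)$ Apply Lemma 8 with $I=\Omega$, base point $\top$, $e_p=c_p$, $X=\mathbf L$ and $h(j,p)=j\land d_p$. Its hypothesis holds because $d_p(r)=c_p(p\to r)$. Lemma 5 and Theorem 6 supply the remaining clauses.

$(2\Rightarrow3)$ The clock $\top$ expires.

$(3\Rightarrow1)$ The given modalities need not be plus constructions. We first observe that if $Y$ is $q$-trivial, then $\triangleright^\kappa Y$ is $j_\kappa q$-trivial. Indeed, $Y\times q\to q$ is bijective, and $\triangleright^\kappa$ preserves products.

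Fix a family $B$ over $K$. Put
$$Q_n(\kappa)=j_\kappa^n\bot,\qquad B_n(\kappa)=Q_n(\kappa)\star B(\kappa).$$
Since $Q_n$ implies $Q_{n+1}$, there is a canonical map $\gamma:B_n\to B_{n+1}$. Both types are $Q_n$-trivial, so $\triangleright^\kappa B_n$ and $\triangleright^\kappa B_{n+1}$ are $Q_{n+1}$-trivial.

By Lemma 5(5), $\mathsf{next}\circ\eta$ extends to a map $g:B_{n+1}\to\triangleright^\kappa B_n$. The uniqueness part of that lemma gives
$$g\circ\gamma=\mathsf{next},\qquad(\triangleright^\kappa\gamma)\circ g=\mathsf{next},$$
because both equations hold after precomposition with $\eta$.

Apply $\forall\kappa$. Both composites become bijections by force. Hence $\forall\kappa.g$ is surjective and injective, and so $\forall\kappa.\gamma$ is bijective. As $B_0\cong B$, induction on $n$ shows that $\forall\kappa.B\to\forall\kappa.B_n$ is bijective. This is an internal induction for one fixed family $B$. Since $B$ was arbitrary, $(c_{Q_n(\kappa)})_{\kappa\in K}$ admits force for each $n$.

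Each instance of (E) is a proposition, so we may assume given $\kappa_1$ and $n$ with $Q_n(\kappa_1)$. Apply Lemma 8 with $I=K$, base point $\kappa_1$, $e_\kappa=c_{Q_n(\kappa)}$, and
$$X=\Omega,\qquad j_p=c_p,\qquad h(p,\kappa)=p\land Q_n(\kappa).$$
We have $h(p,\kappa_1)=p$ and $c_{h(p,\kappa)}\le e_\kappa$. Thus $(c_p)$ admits force. ∎

**Lemma 12.** For the clock object $\mathbf L$, every type with $\neg\neg$-stable equality is clock irrelevant.

*Proof.* For $j\in\mathbf L$, Löb at $\bot$ says $\neg\neg j\bot$. Also $j\bot$ implies $j=\top$. Thus every $f:\mathbf L\to A$ satisfies $\neg\neg(f(j)=f(\top))$, and is constant by stability. ∎

Axiom (E) implies (P), but the converse fails (Lemma 23). Axiom (P) at $q=\bot$ refutes excluded middle.

### 3.4 Clocks from an interval

For nested uses of clocks, we want irrelevance to be preserved by later modalities. We obtain this with a different clock object. Say that $X$ *has choice* if every total relation with domain $X$ contains a function.

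**Definition 13.** An *interval* is an object $\mathbb I$ with points $0\ne1$, such that $\mathbb I$ has choice and every map $\mathbb I\to2$ is constant. A type $A$ is *discrete* if every map $\mathbb I\to A$ is constant.

In this subsection, assume that $\mathcal E$ has an interval and that $\mathbb N$ has choice. Choosing a disjunct for each $i$ gives a map $\mathbb I\to2$, so
$$(\forall i.\ \varphi(i)\lor\psi(i))\to(\forall i.\varphi(i))\lor(\forall i.\psi(i)).\tag{2}$$

Let $\mathbb I^*$ be the type of finite lists. Let $K$ be its quotient by the equations $\ell\,1\,\ell'=\ell\,\ell'$. For the class $\kappa$ of a list $i_1\cdots i_n$, put
$$m_\kappa=d_{(i_1=1)}\land\dots\land d_{(i_n=1)}.$$
This is well defined because $d_\top=\top$.

To make later modalities commute with clock quantifiers, we close these operators under countable meets. For any operator $j$, define
$$j^\sigma(p)=\exists(p_k)_{k\in\mathbb N}.\ (\forall k.\,jp_k)\land\bigl((\forall k.\,p_k)\to p\bigr).$$
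Interleaving sequences shows that $j^\sigma$ is an operator, and it lies above $j$. We set
$$j_\kappa=m_\kappa^\sigma,\qquad\triangleright^\kappa A=A^{j_\kappa}.$$
By Lemma 4, every $j_\kappa$ is Löb.

**Lemma 14.** The family $(j_\kappa)_{\kappa\in K}$ admits force.

*Proof.* Let $e_i=(c_{(i=1)})^\sigma$. We claim that $\forall i.e_i(p_i)$ implies $\forall i.p_i$. Choose a witnessing sequence $(p_{i,k})_k$ for each $i$. For each $k$, we have $\forall i.\ i=1\lor p_{i,k}$. By (2) and $0\ne1$, all the $p_{i,k}$ hold, which proves the claim.

The claim makes $\prod_iB(i)\to\prod_iB(i)^{e_i}$ injective. Given a section of the target, choose representatives $u_i$. The claim shows that every $u_i$ is inhabited, so their elements form a preimage. Hence $(e_i)$ admits force.

Apply Lemma 8 with $h(\kappa,i)=\kappa\,i$, which appends $i$ to a list. We have $h(\kappa,1)=\kappa$. If $(p_k)$ witnesses $j_{\kappa i}(p)$, then $d_{(i=1)}(p_k)$ holds for every $k$. The propositions $i=1\to p_k$ therefore witness $e_i(i=1\to p)$. ∎

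**Lemma 15.** Let $X$ be $\mathbb I$, $\mathbb I^*$ or $\mathbb I^*\times\mathbb I^*$. For each $\kappa$, the canonical map
$$\textstyle\triangleright^\kappa\prod_{x\in X}B(x)\to\prod_{x\in X}\triangleright^\kappa B(x)$$
is bijective.

*Proof.* Write $j=j_\kappa$. Call $X$ *compatible* if it has choice and $j$ preserves $X$-indexed meets.

By (2), each $d_q$ preserves $\mathbb I$-indexed meets. Induction on lists gives the same for $m_\kappa$. Suppose $\forall i.j(p_i)$, and choose witnesses $(p_{i,k})_k$. The propositions $\forall i.p_{i,k}$ then witness $j(\forall i.p_i)$. Thus $\mathbb I$ is compatible.

Countable choice and a bijection $\mathbb N^2\cong\mathbb N$ show that $\mathbb N$ is compatible. Compatibility passes to dependent sums, by treating one variable at a time. It therefore holds for $\mathbb I^n$, by induction on $n$ with the codomain of the choice functions fixed. Hence it holds for $\mathbb I^*=\sum_n\mathbb I^n$ and its square.

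Now let $X$ be compatible. Given a section of the target, choose representatives $u_x$, and put
$$u=\{f\mid\forall x.\ f(x)\in u_x\}.$$
Preservation of meets gives $j(u{\downarrow})$, and $[u]$ is a preimage.

If $[u]$ and $[v]$ have the same image, preservation of meets gives $j(\forall x.\ u(x)\approx v(x))$, where $u(x)=\{f(x)\mid f\in u\}$. Together with $j(u{\downarrow}\land v{\downarrow})$, this gives $j(u\approx v)$. ∎

**Theorem 16 (Validated laws).** The object $K$ and the functors $\triangleright^\kappa$ form a clock system with the following properties.

1. Every discrete type is clock irrelevant.
2. Propositions and types with decidable equality are discrete. Discrete types are closed under dependent sums, products over arbitrary types, subtypes, quotients, and later modalities, including dependent ones.
3. $\forall\kappa.(A+B)\cong(\forall\kappa.A)+(\forall\kappa.B)$.
4. $\triangleright^{\kappa'}\forall\kappa.A\cong\forall\kappa.\triangleright^{\kappa'}A$.

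*Proof.* Lemmas 5 and 14 and Theorem 6 give a clock system.

For 1, let $f:K\to A$ with $A$ discrete. Then $f(\kappa i)=f(\kappa1)=f(\kappa)$. Induction on lists shows that $f$ is constant.

For 2, decidable equality reduces constancy to that of a map $\mathbb I\to2$. Propositions, sums, products and subtypes are immediate. A map from $\mathbb I$ to a quotient lifts by choice. If $A$ is discrete, Lemma 15 gives
$$(\triangleright^\kappa A)^{\mathbb I}\cong\triangleright^\kappa(A^{\mathbb I})\cong\triangleright^\kappa A,$$
with inverse the diagonal. The dependent case follows from Lemma 5(4).

For 3, a section of $A+B$ determines a map $K\to2$, which is constant by 1.

For 4, the presentation of $K$ expresses $\forall\kappa.A(\kappa)$ as the equalizer of
$$\textstyle\prod_{\ell}A[\ell]\rightrightarrows\prod_{\ell,\ell'}A[\ell\ell'],$$
where the two maps evaluate at $\ell\ell'$ and $\ell1\ell'$. The functor $\triangleright^{\kappa'}$ preserves this equalizer by Lemma 5, and both products by Lemma 15. ∎

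### 3.5 The universe hierarchy

The difficulty with universes is that $\hat\triangleright^\kappa$ must return *equal* codes on equal inputs; isomorphic types are not enough. We handle this by taking codes to be partial equivalence relations (PERs) on one fixed object.

Let $V$ be an object with an injective pairing $\langle-,-\rangle$ and a binary relation $\varepsilon$. Write $\mathrm{ext}(a)=\{x\mid x\mathrel\varepsilon a\}$, and call subsets of this form *small*. Assume:

- **V1.** Singletons are small, and so are subsets of small sets.
- **V2.** If $S$ is small and $\forall x\in S.\exists y.\varphi$, then $\forall x\in S.\exists y\in T.\varphi$ for some small $T$.
- **V3.** If $S$ is small, so is $\bigcup_{a\in S}\mathrm{ext}(a)$.
- **V4.** If $S$ is small, there is a small $T$ such that every subset of $S$ is $\mathrm{ext}(a)$ for some $a\in T$.
- **V5.** $\mathbb N$ and $\mathbb I$ come with isomorphisms to small subsets of $V$.

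Axioms V2 and V3 give a useful principle:

> $(*)$ Let $S$ be small. If, for each $x\in S$, some small set has a property $\Phi_x$ inherited by supersets, then one small set has all the properties $\Phi_x$.

With V1, this shows that the pairs from two small sets form a small set.

**Theorem 17.** Under these assumptions, the clock system of Theorem 16 has a guarded universe.

*Proof.* Let $U$ consist of the PERs $R$ on $V$ for which some small set meets every equivalence class. Let $\mathsf{El}\,R$ be the set of classes.

A *presentation* of a type is a partial surjection from $V$ onto it such that some small set meets every fibre. Its kernel is a code for that type. It therefore suffices to define presentations without making choices; the small sets need only exist.

*Basic types.* V5 presents $\mathbb N$ and $\mathbb I$. The map $a\mapsto(\exists x.\ x\mathrel\varepsilon a)$ presents $\Omega$, by V4 applied to a singleton. Subtypes and quotients inherit presentations by restriction and composition.

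*Sums and products.* Let $R\in U$ and $B:\mathsf{El}\,R\to U$. Take a small $S$ meeting all classes of $R$. By $(*)$, some small $T$ meets all classes of every $B(\xi)$. The map $\langle x,y\rangle\mapsto([x],[y])$ then presents the dependent sum.

Say that $g\in V$ represents a dependent function $f$ if:

- whenever $\langle x,y\rangle\mathrel\varepsilon g$, the element $x$ lies in a class of $R$ and $y\in f[x]$;
- each class of $R$ contains the first component of such a pair.

Each $g$ represents at most one function. A given $f$ is represented by any $g$ with
$$\mathrm{ext}(g)=\{\langle x,y\rangle\mid x\in S,\ R(x,x),\ y\in T\cap f[x]\}.$$
By V4, one small set contains such a $g$ for every $f$. This presents the dependent product. The object $K$ is a subquotient of $\mathbb N\times\mathbb I^{\mathbb N}$, so it too has a code.

*Later.* Write $j=j_\kappa$ and let $t=[u]\in U^j$. We must present the fibre $D(t)$ of $(\sum_R\mathsf{El}\,R)^j\to U^j$. For $a\in V$, define the partial element
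$$w_a=\{(R,\xi)\mid R\in u,\ \xi\in\mathsf{El}\,R,\ \mathrm{ext}(a)\text{ is an inhabited subset of }\xi\}.$$
When $j(w_a{\downarrow})$ holds, send $a$ to $[w_a]\in D(t)$. If $v$ is another representative of $t$, then $j(u=v)$. Thus both the domain and the values of this partial map depend only on $t$.

Apply $(*)$ to a small subsingleton with truth value $u{\downarrow}$. This gives a small $T$ that meets every class of any $R\in u$. Given $[w]\in D(t)$, take $a$ with
$$\mathrm{ext}(a)=\{y\in T\mid\exists(R,\xi)\in w.\ R\in u\land y\in\xi\}.$$
By V4, such an $a$ exists in a small set independent of $w$.

Since $[w]$ lies over $t$, we have $j(\exists(R,\xi)\in w.\ R\in u)$. The proposition under $j$ implies $w_a\approx w$. Hence $a$ is sent to $[w]$. Our partial map is therefore a presentation, and we define $\hat\triangleright^\kappa t$ to be its kernel. ∎

Suppose that $V$ is a small subset of a larger such object $V'$. Then every code in $U$ is a code in $U'$ with the same elements. Moreover, $U\subseteq\Omega^{V\times V}$ itself has a code in $U'$.

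By Theorem 16(2), the codes of discrete types are closed under sums, products and $\hat\triangleright^\kappa$. Fixed points taken in this subuniverse are therefore clock irrelevant.

The following theorem uses ZFC as its metatheory.

**Theorem 18 (Models).** Let $\mathcal E$ be either

1. the realizability topos of a non-trivial partial combinatory algebra, or
2. the presheaves on a small category with finite products that has an object with two disjoint points, such as cartesian or De Morgan cubical sets.

Then $\mathcal E$ satisfies (E), and it has a clock system with all the properties of Theorem 16. In the first case, every modest set is clock irrelevant. In both cases, an increasing sequence of sufficiently large inaccessible cardinals gives a cumulative hierarchy of guarded universes.

*Proof.* Lemmas 20 and 21 provide an interval and countable choice, so Theorem 16 applies. The empty list is an expired clock, so Theorem 11 gives (E). Lemma 20 shows that modest sets are discrete. The universes come from Theorem 17 with Lemma 20 in the first case, and from Lemma 21 in the second. ∎

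### 3.6 Examples: streams again

The encoding of coinductive types due to Atkey and McBride [1] and Møgelberg [19] now applies. We include the argument for polynomial functors.

**Corollary 19.** In these models, let $F(X)=\sum_{a\in A}X^{B(a)}$, where $A$ and $B$ have codes and $A$ is discrete. There are types $\nu^\kappa\cong F(\triangleright^\kappa\nu^\kappa)$, and $\forall\kappa.\nu^\kappa$ is a final $F$-coalgebra.

*Proof.* Take the guarded fixed point of $t\mapsto F(\hat\triangleright^\kappa t)$ in $U$. Irrelevance of $A$ makes $F$ commute with $\forall\kappa$. Force then gives
$$\forall\kappa.\nu^\kappa\cong F(\forall\kappa.\nu^\kappa).$$
A coalgebra map from $c:X\to FX$ amounts to maps $g_\kappa:X\to\nu^\kappa$ satisfying
$$g_\kappa=F(\mathsf{next}\circ g_\kappa)\circ c.$$
For each $\kappa$, this is the fixed point equation for $r\mapsto F(\lambda x.\ r\circledast\mathsf{next}\,x)\circ c$. It has exactly one solution. ∎

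In particular, $\mathsf{Seq}\cong2^{\mathbb N}$. In the effective topos, its global elements are exactly the total recursive bit sequences. Equation (1) also has a solution there for each clock, since $U$ contains $\Omega$.

## 4 Survey of Related Work

### 4.1 Presheaf models

Birkedal et al. [3] develop guarded recursion in the topos of trees and in sheaves over well-founded bases. Sterling and Harper [26] and Bizjak and Møgelberg [6] use presheaves on clock contexts with times. The former obtain irrelevance through intersections of PERs. The latter restrict to types orthogonal to the clock object and index universes by clocks. Subsequent models add ticks [2, 17], cubical structure [14] and transfinite time [20].

Palombi and Sterling [24] give elementary axioms for these structures and a universal property for the passage from one clock to many. Definition 2 is in the style of their work.

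**Discussion.** Those results construct models from a supplied notion of time. Theorems 9 and 11 instead test whether a given topos is a model, and recover the clocks from its propositions.

The usual modality is an instance of ours. At a world where $\kappa$ has time $n+1$, the least sieve $p$ satisfying $j_\kappa p$ is generated by the arrow that lowers that time to $n$. The plus construction is therefore the usual shift of presheaves. Our discreteness condition follows the orthogonality idea of [6]. Our quantifier is a product, and does not replace the intersection of [26], which is irrelevant at universes too.

### 4.2 Realizability and sizes

Bizjak and Birkedal [4] model guarded recursion in generalized equilogical spaces. Sterling, Gratzer and Birkedal [25] combine realizability with presheaves over time to model higher-order store.

Parametric quantification over time goes back to [1] and was developed by Vezzosi [27]. The closest realizability result is that of Laarakker, Otten and van den Berg [15], who interpret parametric sizes in assemblies. Their delay $\forall j<i.A(j)$ acts on size-indexed families, and a general family has no map $A(i)\to\forall j<i.A(j)$. Our modality acts on every type and always has $\mathsf{next}$.

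The properties of $\nabla2$ and discrete objects used here are classical [13, 23]. Frumin and van den Berg [8] use $\nabla2$ as an interval for homotopy theory. Our small sets adapt McCarty's realizability interpretation of set theory [18]. Niu and Sekiyama [22] discuss the contrast between synthetic and guarded domain theory. Theorem 18 places both in the effective topos.

### 4.3 Scattered toposes and Löb induction

The formula $\forall p.\ p\lor(p\to q)$ is the Cantor–Bendixson derivative of $q$. Esakia, Jibladze and Pataraia [7] study *scattered* toposes, where this operator is Löb. Litak [16] relates their fixed point theorem to that of [3]. The Löb inductions in Theorem 6 belong to this line of argument. Axiom (P) is the opposite extreme: the derivative is the identity.

Gratzer [9] derives Löb induction from univalence and a system of primitive modalities. We use no primitive modality, and our axiom is needed only for force.

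## 5 Perspective and Future Work

Guarded recursion with clocks can be developed by definitions in extensional higher-order mathematics, with (E) as the only additional assumption needed for force. Realizability validates that assumption and supplies the remaining laws of Theorem 16.

**Syntax and univalence.** We have constructed the modalities and their dependent forms. We have not interpreted tick contexts, and we make no claim about normalization or decidable type checking. A univalent version would need a coherent replacement for the quotient in Section 3.1.

**Transfinite time.** Theorem 9 places no bound on clocks, but the converse in Theorem 11 assumes that one clock expires. We do not know whether that assumption can be removed.

## A Semantic Universes

### A.1 Realizability toposes

Let $\mathbb A$ be a non-trivial partial combinatory algebra. Write $\nabla S$ for the assembly in which every element of $S$ is realized by all of $\mathbb A$. We use the following standard facts [23]:

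- The embedding of assemblies into $\mathsf{RT}(\mathbb A)$ preserves finite limits and exponentials.
- Partitioned assemblies, including $\mathbb N$ and $\nabla2$ up to isomorphism, have choice.
- Predicates on $\nabla S$ are represented by arbitrary maps $S\to\mathcal P(\mathbb A)$. Quantifiers over $\nabla S$ and its power object are interpreted by unions and intersections of sets of realizers.

**Lemma 20.** In $\mathsf{RT}(\mathbb A)$, the object $\nabla2$ is an interval and every modest set is discrete. For an inaccessible $\lambda$ with $\mathbb A\in V_\lambda$, the object $V=\nabla V_\lambda$ satisfies V1–V5. It is a small subset of the corresponding object for any larger inaccessible.

*Proof.* The two points of $\nabla2$ are distinct and share their realizers. A realizer determines at most one element of a modest set $M$. Hence $M^{\nabla2}\cong M$, in particular for $M=2$.

Use set-theoretic pairing on $V_\lambda$. Let $e$ realize $x\mathrel\varepsilon a$ when $e\in\mathbb A$ and $(e,x)\in a$. Write $\mathsf p$ for pairing of realizers, and put $|a|=\{x\mid\exists e\in\mathbb A.(e,x)\in a\}$.

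For V1, the singleton of $x$ is given by $\mathbb A\times\{x\}$. The subset of $\mathrm{ext}(a)$ cut out by $\varphi$ is given by
$$\{(\mathsf p\,e\,e',x)\mid e\Vdash x\mathrel\varepsilon a,\ e'\Vdash\varphi(x)\}.$$
This set is contained in $\mathbb A\times|a|$, so $\mathbb A\times\mathcal P(\mathbb A\times|a|)$ witnesses V4.

For V3, use
$$\{(\mathsf p\,e\,e',x)\mid\exists y.\ e\Vdash y\mathrel\varepsilon a,\ e'\Vdash x\mathrel\varepsilon y\}.$$

For V2, let $r$ realize the premise for $S=\mathrm{ext}(a)$. Whenever $e\Vdash x\mathrel\varepsilon a$, choose $y_{e,x}$ with $re\Vdash\varphi(x,y_{e,x})$. The set $Y$ of these witnesses lies in $V_\lambda$, by inaccessibility. With witness $\mathbb A\times Y$, the conclusion is realized by $e\mapsto\mathsf p\,e\,(re)$. In each case, the realizing program is independent of the sets and predicates involved.

For V5, use $\{(\bar n,n)\mid n\in\mathbb N\}$, where $\bar n$ is the numeral for $n$, and $\mathbb A\times\{0,1\}$. Finally, $\mathbb A\times V_\lambda$ exhibits $V$ as small at a larger inaccessible. ∎

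### A.2 Presheaves and sheaves

**Lemma 21.** The toposes in Theorem 18(2) have an interval, countable choice, and guarded universes at all sufficiently large inaccessibles.

*Proof.* Let $\mathbb I$ be represented by the given object $I$. Disjointness of its two points means that $0\ne1$ holds internally. Since $X^{\mathbb I}(c)=X(c\times I)$, exponentiation by $\mathbb I$ preserves epimorphisms and $2$. Thus $\mathbb I$ is an interval. Exponentiation by $\mathbb N$ is computed pointwise, so it also preserves epimorphisms.

The Hofmann–Streicher universe at $\lambda$ classifies every family with $\lambda$-small fibres [10], and these universes form a cumulative hierarchy. All the families required by Definition 3 have small fibres. For the dependent later modality, this follows from Lemma 5(4). ∎

**Lemma 22.** Simplicial sets satisfy (E).

*Proof.* We show that $(c_{(i=1)})_{i\in\Delta^1}$ admits force. Lemma 8, with $h(p,i)=p\land(i=1)$, then gives (E).

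At a representable stage, we must compare sections of $B$ and $(i=1)\star B$ over $\Delta^n\times\Delta^1$. These families agree at every simplex not contained in $\Delta^n\times\{1\}$.

The prism is obtained by gluing its $n+1$ maximal simplices along their consecutive intersections. All these simplices and intersections contain the vertex $(0,0)$. The two sets of sections are therefore limits of the same diagram. ∎

**Lemma 23.** Sheaves on the complete chain $[0,1]$, regarded as a frame, satisfy (P) but not (E).

*Proof.* In this frame, $p\lor(p\to q)$ is $1$ for $p\le q$ and is $p$ for $p>q$. Its infimum over $p$ is $q$, which proves (P).

Take $B(p)=2^p$, the functions from the proposition $p$ to $2$. Then $\prod_pB(p)\cong2$.

At stage $a$ and truth value $b\le a$, the type $b\star B(b)$ is a singleton if $b=a$ or $b=0$, and has two elements otherwise. Restriction to a stage $a'>b$ is the identity, while restriction to $a'\le b$ has singleton target. A global section therefore chooses a bit independently for each $0<b<1$. There are more than two such sections, so (E) fails. ∎

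**Remark 24.** The law $(\triangleright_\kappa\varphi\to\triangleright_\kappa\psi)\to\triangleright_\kappa(\varphi\to\psi)$ listed in [26] fails in its topos of clocks.

Take a world with clocks $\kappa,\kappa'$ at times $1,0$. Let $\varphi$ be $\kappa=\kappa'$ and let $\psi$ be $\bot$. Under any restriction where $\kappa$ still has time $1$, the two names remain distinct, so $\triangleright_\kappa\varphi$ fails. Where $\kappa$ has time $0$, $\triangleright_\kappa\bot$ holds. Thus the premise is forced. The conclusion is not forced, because the clocks can be identified once both have time $0$.
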